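\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Convergence to equilibrium versus formation of microstructure
in a nonlocal Cahn--Hilliard type system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-time behavior of the nonlocal version of
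Podio-Guidugli's phase separation model, with affine coupling and the
double-obstacle potential. The local free energy is neither convex nor
smooth, and no a priori estimate gives compactness of the order parameter.
We find a sharp spectral threshold for the interaction. Below it, and in
particular for every attractive Newtonian kernel, each solution converges
to a single steady state. Above it, even compactness can fail. For the
periodic Coulomb interaction of any supercritical strength, we construct a
solution with Lipschitz initial data whose order parameter converges
strongly along no sequence of times tending to infinity: it develops finer
and finer microstructure on a fixed set. This solution is also an orbit of
the nonlocal Allen--Cahn gradient flow.
\end{abstract}

\section{Introduction}

The subject of this paper is the behavior for large times of the system
\begin{align}
 &(1+2g(\rho))\,\mu_t+\mu\,g'(\rho)\,\rho_t-\Delta\mu=0,\label{I1}\\
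 &\rho_t+B[\rho]+F'(\rho)=\mu\,g'(\rho)\label{I2}
\end{align}
for an order parameter $\rho$ and a chemical potential $\mu\ge0$. It comes
from the model of phase segregation on a lattice due to Podio-Guidugli
\cite{Podio}, in which $g$ is affine. Colli, Gilardi and Sprekels \cite{CGS}
replaced the gradient energy of that model by a long-range interaction of
Giacomin--Lebowitz type \cite{GL}, whose variational derivative is
\begin{equation}\label{proto}
 B[\rho](x)=\int_\Omega k(|x-z|)\,(1-2\rho(z))\,dz .
\end{equation}
They proved well-posedness on bounded time intervals. Their theory includes
the Newtonian kernel and the double-obstacle potential
\begin{equation}\label{obs}
 F(r)=I_{[-1,1]}(r)-\frac a2\,r^2,\qquad a>0,
\end{equation}
where $I_{[-1,1]}$ vanishes on $[-1,1]$ and equals $+\infty$ elsewhere.
Optimal control for this potential is treated in \cite{CGScontrol}.

The next question is whether the material settles into a definite pattern
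of phases. In the local model, the gradient energy makes the orbit of
$\rho$ relatively compact, and the limit points are steady states
\cite{CGPS}. In \eqref{I2}, by contrast, an ordinary differential inclusion
is solved at each point, and the bounds on $\nabla\rho$ deteriorate with
time. The difficulty of obtaining compactness in nonlocal phase-field
models is well known; see \cite{Gra}. The convergence theorems for such
models, for instance those of \cite{FIP,GS,GGG}, use the convexity of the
local part of the energy, and then a \L ojasiewicz--Simon inequality for an
analytic potential. Neither is available for \eqref{obs}. Without
convexity, steady states may be discontinuous \cite{BFRW}.

The same issue has a long history in one-dimensional viscoelasticity
\cite{AB,Pego}. For a bar on an elastic foundation, the energy consists of
a double well and a repulsive Coulomb interaction, and so favors infinitely
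fine mixtures. Ball, Holmes, James, Pego and Swart \cite{BHJPS} showed that
no solution is a minimizing sequence, although many solutions are if the
nonlinearity is averaged in space. Friesecke and McLeod \cite{FM} proved,
for a class of data with low energy, that the dynamics prevents the
formation of finer and finer microstructure. For the quasistatic problem
without foundation, where the nonlocal term is constant in space, Ball and
\c Seng\"ul \cite{BS} obtained relative compactness of orbits from a
monotonicity property. Park and Pego \cite{PP} then found relatively
compact orbits that do not converge. The monotonicity is lost when the
nonlocal term depends on $x$.

We determine how strong the interaction may be if all solutions of
\eqref{I1}--\eqref{I2}, with \eqref{obs} and affine $g$, are to converge.
Let $\Lambda$ be the top of the spectrum of the linear part of $B$. If
$\Lambda<a$, every solution converges, with no restriction on the size,
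energy or structure of the data. For the periodic Coulomb interaction with
any $\Lambda>a$, there is a solution whose strong $\omega$-limit set is
\emph{empty}. Thus a scalar gradient flow with a standard double-well
potential and a standard kernel can generate microstructure from Lipschitz
data.

Section~2 contains the assumptions and the statements. Convergence is
proved in Section~3, where a rigidity argument based on second differences
takes the place of a \L ojasiewicz inequality. The noncompact orbit is
built in Section~4. We borrow from \cite{PP} the idea of driving a solution
along a family of equilibria by letting smaller and smaller masses leave
the unstable phase. The loss of compactness needs a further mechanism: a
set of fixed measure must \emph{return} to the unstable phase infinitely
often, in a finer pattern each time. It does so along trajectories similar
to the canards of slow--fast systems \cite{BCDD}.

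We write $\|\cdot\|_p$ for the norm of $L^p$, $\overline v$ for the mean
value of $v$, and $\Var_E$ for the total variation in time over a set $E$.
The letter $c$ denotes positive constants, large or small, that are
independent of time and may change from line to line. Constants to which we
refer later are denoted by capital letters. We use Tikhonov's theorem in
the following form: a continuous map of a nonempty compact convex subset of
a locally convex Hausdorff space into itself has a fixed point.

\section{Statement of the problem and results}

Let $\Omega$ be either a smooth bounded domain in $\R^3$ or the torus
$\T^3=(\R/2\pi\mathbb Z)^3$. Put $H=L^2(\Omega)$, $V=H^1(\Omega)$ and
$\beta=\partial I_{[-1,1]}$. We assume that
\begin{align}
 &a>0,\qquad g(r)=g_0+\gamma r\ge0\quad\text{for }|r|\le1,\label{hp1}\\
 &B[\rho]=K\rho-f,\qquad f\in C^0(\overline\Omega),\label{hp2}\\
 &K:H\to C^0(\overline\Omega)\text{ is linear and compact, and symmetric
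 in }H,\label{hp3}
\end{align}
and we set
\[
 \Lambda:=\sup\Bigl\{\int_\Omega v\,Kv:\ \|v\|_2=1\Bigr\}.
\]

\step{Examples}
In a bounded domain, \eqref{proto} satisfies \eqref{hp2}--\eqref{hp3} if
$k\in C^0(0,\infty)$ and $|k(r)|\le cr^{-q}$ with $q<3/2$. If $k(|x|)$ is a
positive definite kernel, then $K\le0$ and $\Lambda=0$. This covers the
attractive Newtonian kernel $k(r)=C/r$ for every $C>0$, as well as the
Yukawa and Gaussian kernels. On $\T^3$ we have the Coulomb interaction
\begin{equation}\label{coul}
 K\rho=\alpha(-\Delta)^{-1}(\rho-\overline\rho),\qquad f=0,
\end{equation}
where the inverse is taken with zero mean. Here $\Lambda=\max\{\alpha,0\}$.

\medskip
The initial data satisfy $\mu_0\in V\cap L^\infty(\Omega)$, $\mu_0\ge0$,
$\rho_0\in V$ and $|\rho_0|\le1$. By a \emph{solution} we mean a triplet
$(\mu,\rho,\xi)$ with $\mu\ge0$ such that, for every $T>0$,
\begin{align*}
 &\mu\in H^1(0,T;H)\cap L^\infty(0,T;V\cap L^\infty(\Omega))
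      \cap L^2(0,T;W^{2,3/2}(\Omega)),\\
 &\rho\in H^1(0,T;H),\qquad \xi\in L^2(0,T;H),
\end{align*}
and such that, almost everywhere,
\begin{align}
 &(1+2g(\rho))\,\mu_t+\gamma\mu\rho_t-\Delta\mu=0,\label{P1}\\
 &\rho_t+\xi-a\rho+B[\rho]=\gamma\mu,\qquad \xi\in\beta(\rho),\label{P2}\\
 &\partial_\nu\mu=0\ \text{ on }\partial\Omega,\qquad
  \mu(0)=\mu_0,\quad\rho(0)=\rho_0.\label{P3}
\end{align}
The boundary condition is void on the torus. For the kernels admitted in
\cite{CGS}, among them the Newtonian one, existence and uniqueness follow
from \cite[Thms.~2.1 and~2.2]{CGS}. Our proofs do not use those theorems.

\begin{theorem}\label{conv}
Assume \eqref{hp1}--\eqref{hp3} and $\Lambda<a$. For every solution of
\eqref{P1}--\eqref{P3} there are a constant $\mu_\infty\ge0$ and a function
$\rho_\infty$ such that, as $t\to\infty$,
\[
 \mu(t)\to\mu_\infty\ \text{ in }V,\qquad
 \rho(t)\to\rho_\infty\ \text{ a.e.\ and in }L^p(\Omega)
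 \text{ for all }p<\infty.
\]
The limit is a steady state:
$a\rho_\infty-B[\rho_\infty]+\gamma\mu_\infty\in\beta(\rho_\infty)$ a.e.\ in
$\Omega$.
\end{theorem}

\begin{theorem}\label{micro}
Let $\Omega=\T^3$, assume \eqref{hp1}, and let $B$ be given by \eqref{coul}
with $\alpha>a$. There is a Lipschitz continuous $\rho_0$ such that the
solution with data $\mu_0=0$ and $\rho_0$ has the following properties.
\begin{itemize}
\item[\rm(i)] There is a slab $\{|x_1|<b\}$ such that every sequence
$t_i\to\infty$ has a subsequence along which $\rho(t_i)$ generates there a
Young measure $\frac12\delta_1+\frac12\delta_{Y^*(x_1)}$, with $Y^*<1$
almost everywhere.
\item[\rm(ii)] The total variation of $\rho(t)$ in $\Omega$ is at least
$c\,t^{3/2}$ for large $t$.
\end{itemize}
In particular, $\rho(t_i)$ converges in $L^1(\Omega)$ for no sequence
$t_i\to\infty$.
\end{theorem}

The threshold is also sharp in each bounded domain.

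\begin{corollary}\label{cor}
Let $\Omega$ be a smooth bounded domain, assume \eqref{hp1}, and let
$\alpha>a$. There is an integral operator $B=K$, with a symmetric Lipschitz
kernel and $\Lambda=\alpha$, for which some solution with Lipschitz data is
such that $\rho(t)$ has no limit point in $L^1(\Omega)$ as $t\to\infty$.
\end{corollary}

\begin{remark}
In Theorem~\ref{micro} we have $\mu\equiv0$. Hence $\rho$ solves the
nonlocal Allen--Cahn inclusion, the $L^2$ gradient flow of
$\int_\Omega(F(\rho)+\frac12\rho K\rho)$. It has mean zero, so it also
solves the mass-conserving version. It depends on $x=x_1$ only, and its
primitive $U$ with zero mean satisfies
\[
 (U_{xt}+\xi-aU_x)_x=\alpha U,\qquad \xi\in\beta(U_x).
\]
This is the quasistatic form of the model of \cite{BHJPS,FM}, with periodic
boundary conditions and stored energy \eqref{obs}.

We do not know whether there are noncompact orbits with
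$\gamma\mu\not\equiv0$, or for the repulsive Newtonian kernel in a bounded
domain, and we do not treat the case $\Lambda=a$. Both proofs use the form
\eqref{obs} of $F$, and no claim is made for the quartic or logarithmic
potentials.
\end{remark}

\section{Convergence}

This section contains the proof of Theorem~\ref{conv}. The hypothesis
$\Lambda<a$ is first used in Lemma~\ref{key}.

\step{Global estimates}
We have $\rho_t=0$ a.e.\ where $|\rho|=1$, and $\xi=0$ where $|\rho|<1$. If
$\chi$ is the characteristic function of $\{|\rho|<1\}$, it follows that
\begin{equation}\label{rhot}
 \xi\rho_t=0,\qquad \rho_t=\chi\,(a\rho-B[\rho]+\gamma\mu).
\end{equation}
Thus $\rho_t$ is bounded on finite time intervals, and
$\mu\in L^2(0,T;H^2(\Omega))$ by \eqref{P1}. This justifies the
computations below.

Since $a\rho-B[\rho]$ is bounded, \eqref{rhot} provides
$M\ge\|\mu_0\|_\infty$ such that $\gamma\rho_t\ge0$ wherever $\mu>M$.
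Testing \eqref{P1} by $z=(\mu-M)^+$ gives
\[
 \frac12\frac d{dt}\int_\Omega(1+2g(\rho))z^2
 +M\int_\Omega\gamma\rho_t\,z+\int_\Omega|\nabla z|^2=0 .
\]
Hence $0\le\mu\le M$ for all times. Next we test \eqref{P1} by $2\mu$. We
also test \eqref{P1} by $1$ and \eqref{P2} by $\rho_t$ and combine the
results. We obtain
\begin{align}
 &\frac d{dt}\int_\Omega(1+2g(\rho))\mu^2=-2\|\nabla\mu\|_2^2,\label{en1}\\
 &\frac d{dt}\int_\Omega\Bigl(\frac12\rho K\rho-\frac a2\rho^2-f\rho
   -(1+2g(\rho))\mu\Bigr)=-\|\rho_t\|_2^2.\notag
\end{align}
Finally, testing \eqref{P1} by $\mu_t$ yields
$\|\mu_t\|_2^2+\frac d{dt}\|\nabla\mu\|_2^2\le c\|\rho_t\|_2^2$. Therefore
\begin{equation}\label{L2}
 \rho_t,\ \mu_t,\ |\nabla\mu|\in L^2(\Omega\times(0,\infty)),\qquad
 \|\mu(t)-\overline\mu(t)\|_V\to0 .
\end{equation}

\step{Approach to the graph of equilibria}
We set
\begin{equation}\label{defh}
 \lambda:=\frac{\gamma\overline\mu}a,\qquad
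 h:=\lambda+\frac{f-K\rho}a ,
\end{equation}
so that $\rho_t+\xi=a(\rho+h)+\gamma(\mu-\overline\mu)$. The functions
$h(t)$ form a relatively compact subset of $C^0(\overline\Omega)$, and
$\sup_{0\le s\le1}\|h(t+s)-h(t)\|_\infty\to0$ by \eqref{L2}. The pairs of
numbers $(\rho,h)$ with $\rho+h\in\beta(\rho)$ form the set
\[
 \cZ=\{\rho=1,\ h\ge-1\}\cup\{\rho=-h,\ |h|\le1\}\cup\{\rho=-1,\ h\le1\}.
\]
Its three branches meet at the two \emph{corners} $(1,-1)$ and $(-1,1)$. We
claim that
\begin{equation}\label{near}
 \dist\bigl((\rho,h)(x,t),\cZ\bigr)\to0\quad\text{as }t\to\infty,
 \quad\text{for a.e. }x .
\end{equation}
Indeed, by \eqref{L2}, for a.e.\ $x$ we have
$\rho_t(x,\cdot)\in L^2(0,\infty)$ and
$(\mu-\overline\mu)(x,\cdot)\in H^1(0,\infty)$. Suppose that $t_n\to\infty$
and $(\rho,h)(x,t_n)\to(\rho^*,h^*)$. The convergence is then uniform on
$[t_n,t_n+1]$. Integrating $\xi(\rho-z)\ge0$ over this interval gives
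$(\rho^*+h^*)(\rho^*-z)\ge0$ for all $|z|\le1$. Thus $(\rho^*,h^*)\in\cZ$.

\step{An estimate for first and second differences}
Consider compact intervals $I_n\subset[n,\infty)$ and times
$\tau_n\in I_n$ such that $h(\tau_n)\to h_*$ uniformly. Put
\[
 \delta:=\limsup_{n\to\infty}\sup_{t\in I_n}\|h(t)-h_*\|_\infty,\qquad
 d:=\dist(h_*,\{-1,1\}),\qquad
 \eta(\sigma):=|\{0<d\le\sigma\}|^{1/2}.
\]
Note that $\eta(\sigma)\to0$ as $\sigma\to0$, even if $\{d=0\}$ has
positive measure. Let $\Gamma_n(x)$ be the curve
$\{(\rho,h)(x,t):t\in I_n\}$. We call $\sigma\ge0$ \emph{admissible} if,
for a.e.\ $x$ with $d(x)>\sigma$, the distance from $\Gamma_n(x)$ to the
corners has a positive lower limit. Clearly $\sigma=\delta$ is admissible.

\begin{lemma}\label{key}
Let $\delta\le1/4$, and let $\sigma\le1/4$ be admissible. Given
$t_n^i\in I_n$ and $c_n^i\in[0,1]$ for $i=1,2$, write
$D_n\varphi=\sum_ic_n^i(\varphi(t_n^i)-\varphi(\tau_n))$. Then
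\[
 \limsup_{n\to\infty}\bigl(\|D_n\rho\|_2+\|D_nh\|_\infty\bigr)
 \le C_0\Bigl(\limsup_{n\to\infty}|D_n\lambda|+\sigma\eta(\sigma)\Bigr),
\]
where $C_0$ depends only on $a$, $K$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $U_n(x)$ be the point nearest to $D_n\rho(x)$ in the segment with
endpoints $0$ and $-D_nh(x)$. We show that, for a.e.\ $x$,
\begin{equation}\label{Un}
 \limsup_{n\to\infty}|D_n\rho-U_n|\le4d\,\mathbf 1_{\{d\le\sigma\}} .
\end{equation}
If $d(x)>\sigma$, the connected curve $\Gamma_n(x)$ avoids a fixed
neighborhood of the corners for large $n$. By \eqref{near}, it lies within
$o(1)$ of a single branch. Hence $D_n\rho=o(1)$ or $D_n\rho=-D_nh+o(1)$.

Now let $d(x)\le\sigma$. By symmetry we may suppose that
$d(x)=|h_*(x)+1|$, so that $|h+1|\le1/2+o(1)$ on $\Gamma_n(x)$. One
possibility is that the curve lies within $o(1)$ of the branch $\rho=-1$,
and then $D_n\rho=o(1)$. Otherwise, uniformly in $t\in I_n$,
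\[
 h+1\ge-o(1),\qquad \rho=1-p(t)(h+1)+o(1)\quad\text{with }p(t)\in\{0,1\}.
\]
Put $b_i=(h(x,t_n^i)+1)^+$. Then $D_n\rho=-\sum_ic_n^ip(t_n^i)b_i$ and
$D_nh=\sum_ic_n^ib_i$, each up to an error of at most $2d+o(1)$. As the
numbers $c_n^ib_i$ are nonnegative, \eqref{Un} follows.

By dominated convergence,
$\limsup\|D_n\rho-U_n\|_2\le4\sigma\eta(\sigma)$. On the other hand,
$U_n^2\le-U_nD_nh$ and $D_nh=D_n\lambda-a^{-1}KD_n\rho$. Thus
\[
 \|U_n\|_2^2\le\frac\Lambda a\|U_n\|_2^2
 +c\|U_n\|_2\bigl(|D_n\lambda|+\|D_n\rho-U_n\|_2\bigr).
\]
Since $\Lambda<a$, this bounds $\|D_n\rho\|_2$. The bound on
$\|D_nh\|_\infty$ then follows from \eqref{hp3}.
\end{proof}

Choose $\delta_0\in(0,1/4]$, depending on $h_*$, with
$C_0\eta(\delta_0)\le1/2$. Without assuming that $\delta$ is small, we have
\begin{equation}\label{lip}
 \eps:=\limsup_{n\to\infty}\sup_{t\in I_n}|\lambda(t)-\lambda(\tau_n)|
 <\frac{\delta_0}{2C_0}\quad\Longrightarrow\quad\delta\le2C_0\eps .
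\end{equation}
To see this, let $I_n'$ be the largest subinterval of $I_n$ containing
$\tau_n$ on which $\|h-h_*\|_\infty\le\delta_0$, and let $\delta'$ be the
corresponding value of $\delta$. The lemma, with $\sigma=\delta'$,
$c_n^1=1$ and $c_n^2=0$, gives $\delta'\le C_0\eps+\delta'/2$. Hence
$\delta'\le2C_0\eps<\delta_0$, which forces $I_n'=I_n$ for large $n$.

\step{Convergence of the chemical potential}
By \eqref{en1} and \eqref{L2}, the quantity
$(1+2g(\overline\rho))\overline\mu^{\,2}$ has a limit. If this limit or
$\gamma$ vanishes, then $\overline\mu$ converges. In the remaining case,
$\lambda$ has a fixed sign, stays away from zero for large times, and
satisfies
\begin{equation}\label{mass}
 \overline\rho(t)-\Phi(\lambda(t))\to0,\qquad
 \Phi(\lambda)=c_1\lambda^{-2}+c_2,
\end{equation}
for some real numbers $c_1\ne0$ and $c_2$. Suppose that
$\liminf\lambda<\lambda_*<\limsup\lambda$. We shall prove that
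$\Phi''(\lambda_*)=0$, which is absurd.

Let $\eps_j=2^{-j}\eps_0$ with $\eps_0>0$ small. By continuity, for each
$n$ there are compact intervals
$[n,\infty)\supset I_n^0\supset I_n^1\supset\cdots$ with
\[
 \lambda(I_n^j)=[\lambda_*-\eps_j,\lambda_*+\eps_j].
\]
Pick $\tau_n\in\bigcap_jI_n^j$, so that $\lambda(\tau_n)=\lambda_*$. Along
a subsequence, $h(\tau_n)\to h_*$ uniformly. We measure how far $h$ is from
being an affine function of $\lambda$ by
\[
 R_j:=\limsup_{n\to\infty}\ \inf_{\psi\in C^0(\overline\Omega)}\
 \sup_{t\in I_n^j}\|h(t)-h_*-(\lambda(t)-\lambda_*)\psi\|_\infty .
\]
Let $\delta_j$ be the value of $\delta$ for the intervals $I_n^j$. By
\eqref{lip}, $R_j\le\delta_j\le2C_0\eps_j$ for large $j$. From now on $j$
is large.

We claim that $\sigma=3R_{j-1}$ is admissible for the intervals $I_n^j$.
Let $x$ satisfy \eqref{near}, and suppose that, along a subsequence, its
curves over $I_n^j$ approach a corner, say $(1,-1)$. Since $\delta_{j-1}$
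is small, its curves over $I_n^{j-1}$ cannot approach the branch $\rho=-1$.
Therefore $h(x,\cdot)\ge-1-o(1)$ on $I_n^{j-1}$, and in particular
$h_*(x)\ge-1$. Take $\psi_n$ nearly optimal for $R_{j-1}$ and put
$L_n(s)=h_*(x)+1+s\psi_n(x)$. Then
\[
 L_n(s)\ge-R_{j-1}-o(1)\ \text{ for all }|s|\le2\eps_j,\qquad
 L_n(s_n)\le R_{j-1}+o(1)\ \text{ for some }|s_n|\le\eps_j .
\]
Hence $d(x)\le L_n(0)=2L_n(s_n)-L_n(2s_n)\le3R_{j-1}+o(1)$, and the claim
follows.

Choose $t_n^\pm\in I_n^j$ with $\lambda(t_n^\pm)=\lambda_*\pm\eps_j$, and
put $\eta_j=\eta(3R_{j-1})$, so that $\eta_j\to0$. Let $t\in I_n^j$ and
$\lambda(t)=\lambda_*\pm s\eps_j$ with $0\le s\le1$. We apply
Lemma~\ref{key} to the times $t$ and $t_n^\mp$, with weights $1$ and $s$.
Then $D_n\lambda=0$, and so, uniformly in $t$,
\[
 \|h(t)-h_*+s(h(t_n^\mp)-h_*)\|_\infty\le3C_0\eta_jR_{j-1}+o(1).
\]
This includes the case $t=t_n^+$. Taking $\psi=(h(t_n^+)-h_*)/\eps_j$, we
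deduce that $R_j\le6C_0\eta_jR_{j-1}$. Consequently $R_j=o(4^{-j})$. The
estimate of the lemma for $\rho(t_n^+)+\rho(t_n^-)-2\rho(\tau_n)$, together
with \eqref{mass}, now gives
\[
 |\Phi(\lambda_*+\eps_j)+\Phi(\lambda_*-\eps_j)-2\Phi(\lambda_*)|
 \le cR_{j-1}=o(\eps_j^2).
\]
Thus $\Phi''(\lambda_*)=0$, a contradiction. In all cases $\overline\mu$
converges, and $\mu$ converges in $V$ by \eqref{L2}.

\step{Convergence of the order parameter}
Choose $\tau_n\ge n$ with $h(\tau_n)\to h_\infty$ uniformly. Since
$\lambda$ converges, \eqref{lip} applies with $\eps=0$ to
$I_n=[\tau_n,t_n]$, for any $t_n\ge\tau_n$. Hence $h(t)\to h_\infty$
uniformly. By \eqref{near}, for a.e.\ $x$ each limit point $r$ of
$\rho(x,t)$ satisfies $(r,h_\infty(x))\in\cZ$. There are at most three such
numbers, and the set of limit points is connected. So $\rho(x,t)$ converges
to some $\rho_\infty(x)$ with $(\rho_\infty,h_\infty)(x)\in\cZ$. This is
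the stationary inclusion, and Theorem~\ref{conv} is proved. \qed

\section{Formation of microstructure}

We now prove Theorem~\ref{micro} and Corollary~\ref{cor}.

\step{Reduction and plan}
If $\mu_0=0$, then $\mu\equiv0$ by \eqref{en1}, and the solution of
\eqref{P2} is unique by monotonicity and Gronwall's lemma. After rescaling
time we may take $a=1$ and $\alpha>1$. We start at a large time $t_0$,
which can be shifted to zero at the end. It suffices to find functions
$\rho$ and $h$ of $(x,t)\in\R\times[t_0,\infty)$ such that
\begin{equation}\label{red}
 \rho+h-\rho_t\in\beta(\rho),\qquad h_{xx}=\alpha\rho,\qquad
 (\rho,h)(x+\pi,t)=-(\rho,h)(x,t).
\end{equation}
Indeed, both functions then have mean zero, and $h=-K\rho$. We use the
operator
\[
 \cA\varphi(t):=\int_t^\infty e^{t-s}\varphi(s)\,ds .
\]
It satisfies $(\cA\varphi)_t=\cA\varphi-\varphi=\cA\varphi_t$, and it
preserves any bound $|\varphi|\le t^{-q}$ with $q\ge0$. The solutions of
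$w_t=w+h$ are $y+Ze^t$, where $y=-\cA h$ and $Z$ is independent of time.

We make $y$ move slowly around a loop of nearly stationary profiles. In
each cycle, a point where the profile touches the obstacle crosses a fixed
interval $I$ and releases all its points from the obstacle. Half of them
return to the obstacle almost at once, and the other half follow $y$ until
the next passage. The two halves are interlaced more finely in each cycle.
We first construct this motion outside a small gap $G$. We then fill the
gap with shrinking transition layers, which supply the driving force.

\step{A resonant laminate}
For a large integer $N$, let $b=\pi/(2N)$ and
\[
 I=[-b,b],\quad J=[-3b,3b],\quad
 O=[-\tfrac\pi2+b,\tfrac\pi2-b],\quad
 G=[x_-,x_+]=[\tfrac\pi2-b,\tfrac\pi2+b].
\]
We define even functions $m$ and $\sigma$ on $[-\pi/2,\pi/2]$, depending on
a small $p\in\R^3$. Here $m$ will be the fraction of points that follow
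$y$, and $\sigma$ the value taken by the others. On $J$ put $\sigma=1$,
with $m=1/2$ on $I$ and $m=1$ on $J\setminus I$. Divide each cell
$(ib,(i+1)b)$, $3\le i\le N-2$, into three consecutive intervals on which
$(m,\sigma)=(1,1)$, $(0,1)$ and $(0,-1)$, in this order. Choose their
lengths so that the cell averages of $m$ and $(1-m)\sigma$ are
\[
 \alpha^{-1}+p_1+p_2\cos(2ib)\qquad\text{and}\qquad p_3 .
\]
This is possible because $\alpha>1$. Outside $O$ put $m=\sigma=0$ for the
moment. Consider
\begin{equation}\label{ode}
 Y''=-\alpha\bigl(mY+(1-m)\sigma\bigr).
\end{equation}
Its solutions are $Y_0+A_1\psi_1+A_2\psi_2$. Here $Y_0$ has zero Cauchy
data at $0$, and $\psi_1,\psi_2$ solve the homogeneous equation with Cauchy
data $(1,0)$ and $(0,1)$.

The map $\Psi_N(p)=(\psi_1,\psi_2',Y_0)(\pi/2)$ is continuous. As
$N\to\infty$ the coefficients converge weakly star. Hence $\Psi_N$
converges uniformly near $0$ to the corresponding map $\Psi$ for the
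equation $Y''=-\alpha((\alpha^{-1}+p_1+p_2\cos2x)Y+p_3)$. We have
$\Psi(0)=0$, and variation of constants gives
\[
 D\Psi(0)p=-\alpha\Bigl(\frac\pi8(2p_1+p_2),\ \frac\pi8(2p_1-p_2),\
 p_3\Bigr).
\]
This map is invertible. By Brouwer's degree, for large $N$ there are
$p^N\to0$ with $\Psi_N(p^N)=0$. We take $p=p^N$. Since $Y_0,\psi_1$ are
even and $\psi_2$ is odd, \emph{every} solution of \eqref{ode} then extends
to a $C^1$ function with $Y(x+\pi)=-Y(x)$.

Finally let $z_1=\pi/2-b/2$ and $z_2=\pi/2+b/2$. We redefine $\sigma$ on
$G$ as $-1$ on $(z_1,z_2)$ and $1$ elsewhere. This function is orthogonal
to the affine functions on $G$. So we can redefine each $Y$ on $G$ by
$Y''=-\alpha\sigma$ without changing its Cauchy data at $x_\pm$.

\step{A loop of profiles}
Take $0\le\eta\in C_c^\infty(-0.6,0.6)$ with
$\sum_{n\in\mathbb Z}\eta(\cdot-n)=1$. For $\kappa\in(0,1)$, to be chosen
later, put
\[
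 \theta=\kappa\log t,\qquad \eta_n(t)=\eta(\theta-n),\qquad
 X_n(t)=4b(\theta-n),
\]
\[
 \cW\varphi(x,t):=\sum_n\eta_n(t)\int_{X_n(t)}^x(x-z)\varphi(z,t)\,dz,
 \qquad x\in O .
\]
We call $t$ a \emph{contact time} if $|\theta-n|\le0.4$ for some $n$; then
$\eta_n=1$. At all other times, every $X_n$ has distance at least $0.6b$
from $I$. Note that $(\cW\varphi)_{xx}=\varphi$, and that $|X_n|\le2.4b$
when $\eta_n\ne0$. We take $N$ so large that $6\pi\alpha b\le1/4$. Since
$|x-z|\le\pi$, we then have
\begin{equation}\label{contr}
 \alpha\|\cW\varphi\|_*\le\tfrac12\|\varphi\|_*,\qquad
 \|\varphi\|_*:=\sup_{x\in O}e^{-4\pi\alpha(|x|-3b)^+}|\varphi(x)| .
\end{equation}
Hence the equation
\begin{equation}\label{defY}
 Y=1-\alpha\cW\rho^*,\qquad \rho^*:=mY+(1-m)\sigma,
\end{equation}
has a unique solution $Y(x,t)$, which depends on $t$ only through $\theta$
modulo $1$. It solves \eqref{ode}, and we extend it as above.

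As $Y(0,t)=1+O(b^2)$ and $Y_x(0,t)=O(b)$, we have $Y\to\cos x$ uniformly
when $N\to\infty$. For large $N$ it follows that $Y\ge3/4$ on $J$, and
\eqref{defY} gives
\begin{equation}\label{YJ}
 \frac{3\alpha}8\sum_n\eta_n(x-X_n)^2\le1-Y\le
 \frac\alpha2\sum_n\eta_n(x-X_n)^2\quad\text{on }J .
\end{equation}
Moreover, $Y_x(3b,t)<0$ and $Y\ge1/2$ on $[3b,1+b]$. The integral of
$\rho^*$ over each cell in this range is positive. By the order of the
three pieces, the same holds over each initial part of a cell. Hence $Y$
decreases on $[3b,1]$. The same argument applies for $x<0$, and for
$|x|\ge1$ we use the closeness to $\cos x$. We fix $N$ so large that all of
this holds and
\begin{equation}\label{YO}
 -\tfrac14\le Y\le1-c\quad\text{on }O\setminus J,\qquad
 |Y|\le\tfrac14\quad\text{on }G .
\end{equation}

At contact times $Y(X_n,t)=1$ and $Y_x(X_n,t)=0$. Differentiating these
identities, we find $Y_t(X_n,t)=0$ and
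$d(A_1,A_2)/dX_n=\alpha(-\psi_2,\psi_1)(X_n)$. The right-hand side is a
$C^{1,1}$ function of $X_n$. When no $X_n$ lies in $I$, the coefficients
$A_1,A_2$ solve a nonsingular linear system that is smooth in $\theta$.
Thus they belong to $W^{3,\infty}$ as functions of $\theta$, and
\begin{equation}\label{Yt}
 |Y_t|\le\frac{C_Y\kappa}t,\qquad
 |\partial_t^iY|+|\partial_t^iY_x|\le c\,t^{-i}\quad(i\le3),
\end{equation}
with $C_Y$ independent of $\kappa$. From now on, $c$ and the constants in
$O(\cdot)$ may depend on $\alpha$, $b$ and $\kappa$, but not on $t_0$. A
quantity is \emph{negligible} if it is $O(t^{-q})$ for every $q$. We take
$t_0$ large, with $\kappa\log t_0\in\frac12+\mathbb Z$.

\step{The solution on $O$: construction}
The point $X_n$ passes through $x\in I$ at the time
$t_n(x)=\exp((n+x/(4b))/\kappa)$. Put
\[
 q_n=e^{n/\kappa},\qquad \ell_n=q_n^{1/2},\qquad \eps_n=q_n^{-3/2}.
\]
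Let $\zeta_n:\R\to[0,1]$ be smooth with period $\eps_n$, and equal to each
of the values $0$ and $1$ on a fraction $(1-\eps_n)/2$ of the period. We
can arrange that its derivatives up to order four are bounded by powers of
$q_n$. On $I$ define
\[
 T_n=t_n+\ell_n+(t_{n+1}-t_n-2\ell_n)\zeta_n,\qquad
 Z_n=(b^2-x^2)^6e^{-T_n},
\]
and put $Z_n=0$ outside $I$. Then $0\le Z_{n+1}\le Z_n$. We prescribe the
deviation $u$ from $y$ by
\[
 u(x,t)=\begin{cases}
 Z_n(x)e^t&\text{if }x\in I,\ t_n(x)\le t<t_{n+1}(x),\\
 0&\text{if }m(x)=1,\\
 \sigma\dist(x,\partial S)\,e^t&\text{if $x$ lies in a piece $S$ of a cell
 with }m=0.
 \end{cases}
\]
Let $\Pi$ be the projection of $\R$ onto $[-1,1]$. We shall solve
\begin{equation}\label{defy}
 y=1+P-\alpha\cW\cA\rho,\qquad \rho=\Pi(y+u)\qquad
 \text{on }O\times[t_0,\infty),
\end{equation}
where
\[
 P(x,t)=-\sum_n\bigl(Z_n(X_n)+Z_n'(X_n)(x-X_n)\bigr)e^t .
\]
This affine function of $x$ vanishes unless some $X_n$ lies in $I$. Since
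$T_n\ge t_n+\ell_n$, it is negligible together with its first three time
derivatives.

To estimate oscillating terms we use the seminorm
$[\varphi]=\sup_{x',x''\in O}|\int_{x'}^{x''}\varphi|$. Integration by parts
gives
\[
 \|\cW\varphi\|_{C^1(O)}\le c[\varphi],\qquad
 [\psi\varphi]\le c\|\psi\|_{W^{1,\infty}(O)}[\varphi].
\]
Let $x\in I$ and $t_n(x)\le t<t_{n+1}(x)$. We call $x$ \emph{exceptional}
if $0<\zeta_n(x)<1$ or $(b^2-x^2)^6<e^{-\ell_n/2}$. We call it \emph{near
contact} if $|t-t_j(x)|\le2\ell_j$ for some $j$. At time $t$, the
exceptional points have measure $O(t^{-3/2})$. The points near contact lie
within $O(t^{-1/2})$ of $X_j(t)$, and $1-Y=O(1/t)$ there by \eqref{YJ}. At
all other points of $I$,
\begin{equation}\label{alt}
 u\ge2\ \text{ if }\zeta_n=0,\qquad
 0\le u\le e^{-\ell_n}\ \text{ if }\zeta_n=1 .
\end{equation}
Where $m=0$, we have $|u|\ge2$ outside a set of measure $O(e^{-t})$. Since
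$[\zeta_n-\frac12]\le c\eps_n$, these facts give
\begin{equation}\label{defect}
 [\Pi(Y+u)-\rho^*]\le c\,t^{-3/2}.
\end{equation}

In terms of $v=y-Y$, problem \eqref{defy} reads
\begin{equation}\label{eqv}
 v=P-\alpha\cW E,\qquad E:=\cA\rho-\rho^*,\qquad \rho=\Pi(Y+v+u).
\end{equation}
By \eqref{contr}, the right-hand side is a contraction in the norm
$\sup_{t\ge t_0}t\|v(t)\|_*$. At $v=0$ it is $O(1/t)$, by \eqref{defect}
and \eqref{Yt}. So there is a unique continuous solution with $v=O(1/t)$.
It follows that $[\rho-\rho^*]\le c/t$. As $E_t=\cA\rho-\rho-\rho_t^*$, we
get
\begin{equation}\label{Eb}
 [E]+[E_t]\le c/t .
\end{equation}
Time derivatives are computed from $(\cW\varphi)_t=\cW\varphi_t+\cC\varphi$,
where
\[
 \cC\varphi=\sum_n\eta_n'\int_{X_n}^x(x-z)\varphi\,dz
 -\sum_n\eta_nX_n'\,(x-X_n)\,\varphi(X_n,t).
\]
The function $\rho$ is continuous off the curves $t=t_n(x)$, so $\cA\rho$
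is continuous, and \eqref{defy} shows that $y$ and $y_x$ are of class
$C^1$. Since $\eta_n'$ and $X_n'$ are $O(1/t)$, we infer from
\eqref{eqv}--\eqref{Eb} that
\begin{equation}\label{v1}
 \|v\|_{C^1(O)}+\|y_t\|_{C^1(O)}\le c/t .
\end{equation}
We define $h=y_t-y$ on $O$. Then $h=-Y+O(1/t)$, and $y_{xx}=-\alpha\cA\rho$
gives $h_{xx}=\alpha\rho$.

\step{The solution on $O$: the inclusion}
On $O\setminus J$ we have $|y|<1$ and $|h|<1$ by \eqref{YO}. The function
$w=y+u$ solves $w_t=w+h$, so it cannot reenter $(-1,1)$ after leaving it.
Hence $\rho=\Pi w$ satisfies the inclusion in \eqref{red}.

On $J$ we have $1/2\le\rho\le1$. If $t$ is not a contact time, then $P=0$,
so $y\le1$ on $J$. Moreover, $y\le1-c$ and $h>-1$ on $I$ by \eqref{YJ}. At
a contact time, put $w=y+Z_ne^t$. The choice of $P$ gives
\begin{equation}\label{touch}
 w(X_n,t)=1,\qquad w_x(X_n,t)=0 .
\end{equation}
On $[X_n(t-\ell_n/2),3b]$, the function $Z_ne^t$ is negligible in $C^2$, so
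that $w_{xx}\le-\alpha/4$. On the rest of $J$ we have
$|x-X_n|\ge ct^{-1/2}$ and $y\le1+|P|-\frac\alpha4(x-X_n)^2$. Therefore
\begin{equation}\label{below}
 w\le1-\frac\alpha8(x-X_n)^2\ \text{ on }[X_n(t-\ell_n/2),3b],\qquad
 y\le1-\frac\alpha8(x-X_n)^2\ \text{ on }J .
\end{equation}
In particular, $\rho=y$ on $J\setminus I$ at all times, and the inclusion
holds there.

Differentiating \eqref{touch} in time and using $h=w_t-w$, we find
\[
 h(X_n,t)=-1,\qquad h_x(X_n,t)=-X_n'\,w_{xx}(X_n,t)\in(0,c/t].
\]
As $h_{xx}\ge\alpha/2$ on $J$, it follows that $h>-1$ unless
$0\le X_n-x\le c/t$.

Now fix $x\in I$ and consider $w=y+Z_ne^t$ on $[t_n(x),t_{n+1}(x)]$. We
have $w(t_n)=1$, and $w<1$ on $(t_n,t_n+\ell_n/2]$ by \eqref{below}. Also
$w(t_{n+1})\ge1$, because $Z_n\ge Z_{n+1}$. Since $h>-1$ on
$(t_n+c,t_{n+1})$, the equation $w_t=w+h$ shows that $w$ stays above $1$
after its first return to $1$. Thus $\rho=\min\{1,w\}$ solves the inclusion
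on this interval and equals $1$ at both ends. The pieces fit together
continuously, so the inclusion holds on all of $O$.

\step{The solution on $O$: regularity in time}
Put $k=h-h_t$ and $e=k+Y$. To fill the gap we need the bounds
\begin{equation}\label{goal}
 |e|+|e_x|\le c/t,\qquad
 \Var_{[t,\infty)}e(x,\cdot)+\Var_{[t,\infty)}e_x(x,\cdot)\le c\,t^{-1/2}
 \qquad(x\in O).
\end{equation}
Here and below we take right-continuous representatives.

Let $\chi$ be the characteristic function of $\{|\rho|<1\}$, with $\chi=1$
where $m=1$. Then $\rho_t=\chi(y_t+u)$ and $\chi|u|\le2$. At points near
contact, $\chi u\le1-y\le c/t$. At points of $I$ that are neither
exceptional nor near contact, the previous step gives $1-y\ge c/t$. By
\eqref{alt}, at those points $\chi=\zeta_n$ and $\chi u$ is negligible.
Hence $\|\chi u\|_1\le ct^{-3/2}$ and $[\chi-m]\le ct^{-1/2}$. With
\eqref{v1}, this gives
\begin{equation}\label{rt}
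 \|\rho_t\|_1\le c/t,\qquad [\rho_t-my_t]\le c\,t^{-3/2}.
\end{equation}

Next we examine the traces $E_0(t)=E(X_n,t)$ and $E_1(t)=E_t(X_n,t)$ on the
support of $\eta_n$. Along the curve $x=X_n(t)$ we have $\rho^*=Y$ and
$\rho_t^*=Y_t$, since either $m=1$, or $Y=1$ and $Y_t=0$. Therefore
\begin{equation}\label{traces}
 E_0=(\cA y-Y)(X_n,t)+r_n(X_n),\qquad
 E_1=(\cA y-y-Y_t-Z_ne^t)(X_n,t)+r_n(X_n),
\end{equation}
where $r_n=0$ outside $I$ and, on $I$,
\[
 r_n(x)=\sum_{j\ge n}\int_{t_j(x)}^{t_{j+1}(x)}
 e^{t_n(x)}\min\bigl\{Z_j(x),(1-y(x,s))e^{-s}\bigr\}\,ds .
\]
For $s\le t_j+\ell_j/2$ the minimum is $Z_j$, and this part contributes
$\frac12\ell_je^{t_n}Z_j$. We map the rest of the interval affinely onto
$[0,1]$. The integrand becomes the minimum of two functions of $x$ whose
$W^{1,\infty}$ norms are at most $q_j^{\,c}e^{-\ell_j/2}$. Since
$r_n(\pm b)=0$, both $r_n$ and $r_n'$ are negligible. By \eqref{v1} and
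\eqref{traces}, it follows that $E_0,E_1,E_0',E_1'=O(1/t)$.

We can now differentiate \eqref{eqv} twice:
\begin{equation}\label{vtt}
 v_t=P_t-\alpha\cW E_t-\alpha\cC E,\qquad
 v_{tt}=P_{tt}-\alpha\cW E_{tt}-\alpha Q,
\end{equation}
where $Q=\cC E_t+(\cC E)_t$ and $E_{tt}=\cA\rho_t-\rho_t-mY_{tt}$. By
\eqref{Eb} and the trace bounds, $\cC E$ and $Q$ are $O(t^{-2})$ in
$C^1(O)$. By \eqref{rt}, $[E_{tt}]\le c/t$. In particular, all second
derivatives of $y$ are bounded.

It follows that the two functions in the minimum above satisfy the same
kind of bound in $W^{2,\infty}$. Their minimum is semiconcave, so the
variation of its derivative is controlled by these norms. Hence the
variation of $r_n'$ is negligible. The second time derivative of
$(\cA y-Y)(X_n,t)$ is $O(1/t)$, because $(\cA y)_{tt}=\cA y_t-y_t$. Thus,
apart from a negligible measure, every term of $Q_t$ and $Q_{xt}$ is
$O(t^{-2})$, and
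\begin{equation}\label{VQ}
 \Var_{[t,\infty)}Q+\Var_{[t,\infty)}Q_x\le c/t .
\end{equation}

We now improve \eqref{v1}. Write
\[
 E_t=m\cA v_t+\cA(\rho_t-my_t)+m(\cA Y_t-Y_t).
\]
By \eqref{rt} and \eqref{vtt},
$v_t=-\alpha\cW(m\cA v_t)+O(t^{-3/2})$. The contraction property
\eqref{contr} yields $v_t=O(t^{-3/2})$. Then
$[\rho_t-mY_t]\le ct^{-3/2}$, hence $[E_t]+[E_{tt}]\le ct^{-3/2}$, and
\begin{equation}\label{v2}
 \|v_t\|_{C^1(O)}+\|y_{tt}\|_{C^1(O)}\le c\,t^{-3/2}.
\end{equation}

For fixed $x$, the function $\chi$ jumps at most twice per cycle. By
\eqref{v1} and \eqref{v2}, $\Var_{[t,\infty)}(\chi y_t)\le ct^{-1/2}$. For
$x\in I$, the function $\chi u$ increases and then drops to zero in each
cycle. Its variation in the $j$th cycle is at most $c/q_j$, except on the
exceptional set, which has measure $O(\eps_j)$ and on which it is at most
$4$. Where $m=0$, the variation of $\chi u$ on $[t,\infty)$ is at most $4$
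and vanishes outside a set of measure $O(e^{-t})$. Summing over the cycles,
we obtain
\[
 \int_O\Var_{[t,\infty)}\rho_t(x,\cdot)\,dx\le c\,t^{-1/2}.
\]
The same bound holds for the variation of $\cW\rho_t$. Indeed, the time
dependence of $\cW$ adds only $O(1/t)$, because $\|\rho_t\|_1\le c/t$ and
$\rho_t=O(1/t)$ near the points $X_n$. Finally,
\[
 \cW E_{tt}=\cW E_t-\cW\rho_t+\cW\bigl(m(Y_t-Y_{tt})\bigr),
\]
and the first and last terms have time derivatives of order $t^{-3/2}$.
Together with \eqref{VQ}, this gives $\Var_{[t,\infty)}y_{tt}\le ct^{-1/2}$.
The argument applies equally to $y_{xtt}$. Since $e=-v+2y_t-y_{tt}$, we
have proved \eqref{goal}.

\step{The fixed point argument on $G$}
We extend the functions constructed so far antiperiodically. Then $e$ and
$e_x$ are known at both ends $x_\pm$ of $G$. Let $|de|$ be the sum of the
variation measures of these four functions of time. In this step, $C$
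denotes constants that depend only on $\alpha$, $b$ and the cutoff $\eta$.

For a positive measure $\nu$, let $\cA\nu$ denote both the function
$\int_{(t,\infty)}e^{t-s}d\nu(s)$ and the measure with this density. Its
mass on $(t,\infty)$ is at most that of $\nu$. For a constant $A\ge1$ we
put
\[
 \nu=\sum_{i\ge0}2^{-i}\cA^i\bigl(t^{-5/4}dt+A|de|\bigr),\qquad
 D(t)=\nu((t,\infty)).
\]
By \eqref{goal}, if $t_0$ is large in terms of $A$ and $\kappa$, then
\begin{equation}\label{nu}
 4t^{-1/4}\le D\le9t^{-1/4},\qquad
 t^{-5/4}dt+A|de|\le\nu,\qquad \cA\nu\le2\nu .
\end{equation}
The points of $G$ that have not yet reached $\sigma$ at time $t$ will form
the set
\[
 L(t)=[x_-,x_-+e^{-t})\cup(z_1-D_1,z_1+D)\cup(z_2-D,z_2+D_2)
 \cup(x_+-e^{-t},x_+],
\]
with unknown widths $D_1(t)$ and $D_2(t)$. Thus $\rho-\rho_t$ should equal
$-h$ on $L(t)$ and $\sigma$ elsewhere. This requires
$(k+Y)_{xx}=-\alpha\mathbf 1_L(h+\sigma)$ on $G$. Let $\varphi_1,\varphi_2$
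be the affine functions with $\varphi_j(z_i)=\delta_{ij}$. The last
equation is compatible with the Cauchy data at both ends exactly when
\begin{equation}\label{mom}
 \int_{L(t)}(h+\sigma)\varphi_j\,dx=M_j(t):=
 -\frac1\alpha\bigl(e_x\varphi_j-e\varphi_j'\bigr)\Big|_{x_-}^{x_+},
 \qquad j=1,2.
\end{equation}

For a constant $C_1$ specified below, let $\cH$ be the set of Lipschitz
functions $h$ on $G\times[t_0,\infty)$ such that
\[
 |h|\le\frac12,\qquad |h_x|\le C_1,\qquad
 |h_t|\le\frac{C_Y\kappa}t+C_1\cA\nu(t)\quad\text{a.e.}
\]
It is nonempty, convex, and compact for locally uniform convergence. Fix
$h\in\cH$ and write $h_j=h(z_j,t)$. For $D_1,D_2\in[0,4D]$, the left-hand
side of \eqref{mom} equals
\[
 (1+h_j)D_j-(1-h_j)D+O(D^2),
\]
and the remainder has Lipschitz constant $O(D)$ in $(D_1,D_2)$. Moreover,
$M_j=O(1/t)=o(D)$ and $(1-h_j)/(1+h_j)\in[1/3,3]$. For large $t_0$, the
contraction principle gives a unique solution
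$(D_1,D_2)\in[D/4,4D]^2$ of \eqref{mom}. It depends continuously on
$h(\cdot,t)$.

We must show that $L(t)$ shrinks. For $t<t'\le t+1$ write
$\delta\varphi=\varphi(t)-\varphi(t')$, so that $\delta D=\nu((t,t'])$. In
the next estimates, $o(1)$ refers to $t_0\to\infty$. By \eqref{nu},
\begin{equation}\label{incr}
 |\delta M_j|\le\frac CA\,\delta D,\qquad
 \delta(e^{-t})\le o(1)\,\delta D,\qquad
 D(t)\|\delta h\|_\infty\le(C\kappa+o(1))\,\delta D .
\end{equation}
Subtracting the equations \eqref{mom} at the two times gives
\[
 |(1+h_j)\delta D_j-(1-h_j)\delta D|
 \le\bigl(C/A+C\kappa+o(1)\bigr)
 \bigl(\delta D+|\delta D_1|+|\delta D_2|\bigr).
\]
We now fix $A$ large and $\kappa$ small, independently of $C_1$. For large
$t_0$ we obtain
\begin{equation}\label{mono}
 \tfrac14\,\delta D\le\delta D_j\le4\,\delta D,\qquad j=1,2 .
\end{equation}

On $G$ we define
\[
 k=-Y+e(x_-,t)+e_x(x_-,t)(x-x_-)
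 -\alpha\int_{x_-}^x(x-z)\,\mathbf 1_{L(t)}(h+\sigma)\,dz .
\]
Then $\|k+Y\|_{C^1(G)}\le cD$. By \eqref{nu}, \eqref{incr} and
\eqref{mono}, we also have $|\delta(k+Y)|\le C_2\,\delta D$ for large $t_0$,
with $C_2$ independent of $C_1$. We choose
$C_1=\max\{C_2,1+\sup|Y_x|\}$, and finally $t_0$. Since
$(\cA k)_t=\int_{(t,\infty)}e^{t-s}dk(s)$, it follows from \eqref{YO} and
\eqref{Yt} that $\cA k\in\cH$. The map $h\mapsto\cA k$ is continuous, by
dominated convergence and equicontinuity. Tikhonov's theorem provides
$h\in\cH$ with $h=\cA k$. For this $h$ we set
\[
 \rho=\cA\bigl(\sigma-\mathbf 1_L(h+\sigma)\bigr)\quad\text{on }G .
\]
Then $|\rho|\le1$ and $h_{xx}=\alpha\rho$ on $G$.

By \eqref{mono}, each $x\in G$ other than $x_\pm,z_1,z_2$ leaves $L(t)$ for
good at a finite time $\tau(x)\ge t_0$. We have $\rho_t=\rho+h$ for
$t<\tau(x)$, and $\rho=\sigma$ for $t\ge\tau(x)$. As $|h|\le1/2$, the
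inclusion holds on $G$. By \eqref{mom}, the Cauchy data of $k$ at $x_\pm$
agree with those coming from outside $G$. Applying $\cA$, we see that the
same is true of $h$. Hence the antiperiodic extension of $(\rho,h)$ solves
\eqref{red}.

\step{Conclusion}
We first check that $\rho(\cdot,t_0)$ is Lipschitz continuous. On $O$ this
holds because $u(\cdot,t_0)$ is Lipschitz. On $G$,
\[
 \rho(x,t_0)=-\cA h(x,t_0)+\int_{\tau(x)}^\infty e^{t_0-s}(h+\sigma)\,ds .
\]
The moving endpoints of $L(t)$ have speed at least $e^{-t}$, by \eqref{nu}
and \eqref{mono}. So $e^{-\tau(x)}$ is Lipschitz, and it vanishes at
$x_\pm$, $z_1$ and $z_2$. Thus $\rho(\cdot,t_0)$ is Lipschitz on $G$. At
$x_\pm$ it equals $-\cA h=y$, which is also its value from outside.

Let $t_i\to\infty$. Along a subsequence, $\kappa\log t_i$ converges modulo
$1$, so $Y(\cdot,t_i)\to Y^*$ uniformly. By \eqref{YJ}, $Y^*<1$ on $I$ with
the exception of at most one point. By \eqref{alt} and \eqref{v1},
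\[
 \rho(\cdot,t_i)=1-\zeta_n\,(1-Y^*)+o(1)\quad\text{in }L^1(I).
\]
Here $n$ is constant on each of at most two subintervals of $I$ and tends
to infinity with $i$. So $\rho(\cdot,t_i)$ generates the Young measure
$\frac12\delta_1+\frac12\delta_{Y^*}$ on $I$. This proves (i) and excludes
strong convergence.

At each time, $I$ contains an interval of length $b/2$ at distance at least
$b/4$ from $\pm b$ and from all $X_n$. On this interval $y\le1-c$, and in
each period of $\zeta_n$ there are points where $\rho=1$ and points where
$\rho=y$. The period is $O(t^{-3/2})$, which gives (ii).
Theorem~\ref{micro} is proved. \qed

\step{Proof of Corollary~\ref{cor}}
Let $\psi(x)=2\pi|\{z\in\Omega:z_1<x_1\}|/|\Omega|$. This function is
Lipschitz and maps the normalized Lebesgue measure of $\Omega$ to that of
$[0,2\pi]$. The periodic Green function
$\mathcal G(s)=\pi^{-1}\sum_{j\ge1}j^{-2}\cos js$ is Lipschitz as well. Put
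\[
 Kv(x)=\frac{2\pi\alpha}{|\Omega|}\int_\Omega
 \mathcal G(\psi(x)-\psi(z))\,v(z)\,dz .
\]
This operator satisfies \eqref{hp3}. Its nonzero eigenvalues are
$\alpha/j^2$, so $\Lambda=\alpha$. If $\rho(x_1,t)$ is the solution of
Theorem~\ref{micro}, then $\rho(\psi(x),t)$ solves the problem in $\Omega$
with $\mu\equiv0$ and Lipschitz initial data. Composition with $\psi$
preserves $L^1$ distances up to a constant factor. Hence this solution has
no limit point in $L^1(\Omega)$. \qed

\end{document}
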